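\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{construction}{Construction}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Private Circuits with $O(t\log s)$ Random Bits,\\ and Quantum LDPC Codes of Bounded Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
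We show that every Boolean circuit of size $s$ can be made perfectly private against $t$ probed wires with $O(t\log s)$ random bits. The best previous bound, due to Goyal, Ishai and Song, is $O(t\log(ts))$. Our bound holds when inputs and outputs are given by $t+1$ additive shares. With a different linear input encoder it also covers the randomness of the encoder, and it is then order-optimal both for bounded $s$ and for $s\geq t^{1+\varepsilon}$, $t\geq2$. As a tool, we construct quantum LDPC codes with linear distance whose dimension is positive and bounded by a constant.
\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{device} that computes on secret data leaks some of its intermediate values through physical channels such as power consumption. Ishai, Sahai and Wagner~\cite{ISW} modeled this by an adversary who reads any $t$ wires of a circuit. A circuit is $t$-private if such an adversary learns nothing about the input. Privacy requires random bits, and these are expensive to generate on a small device. It is therefore important to know how few of them suffice.

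For a function with a circuit of size $s$, the construction of~\cite{ISW} uses $O(t^2s)$ random bits. Robust pseudorandom generators reduced this to $t^{3+\varepsilon}$ times logarithmic factors~\cite{IKL}. Coron, Greuet and Zeitoun~\cite{CGZ} obtained $O(t^2\log(ts))$. Goyal, Ishai and Song~\cite{GIS} then reached $O(t\log(ts))$, counting the input encoder as well. The factor $\log t$ is present even for a single multiplication. For a restricted class of multiplication circuits, Bela\"id \emph{et al.}~\cite{B16} proved a linear lower bound and an $O(t\log t)$ upper bound. They later achieved a linear number of random field elements, but over a field that grows with $t$~\cite{B17}.

These results leave open whether the randomness can be linear in $t$ while remaining logarithmic in $s$. In this paper we prove that it can: $O(t\log s)$ random bits suffice for all $t$ and $s$ (Theorem~\ref{th:main}). This improves on~\cite{GIS} whenever $s=t^{o(1)}$.

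A union bound over the probed wires costs a factor logarithmic in the number of wires per probe, and the usual constructions spend about $t^2$ wires on each gate. We avoid this cost in two steps. First, we compute many long sums with short seeds placed on the edges of an expander, so that each union bound involves only polynomially many wires in $s$. Second, we obtain all the products we need from two random codewords. The codes have few dense parity checks, and the only expensive part of sampling from them depends on a syndrome that may be revealed in full. To build these codes we show that certain quantum Tanner codes~\cite{LZ} on $2$-groups have bounded dimension (Theorem~\ref{th:css}).

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:sums} treats summation. Section~\ref{sec:main} constructs the private circuits, and Section~\ref{sec:conclusion} lists some open questions. Theorem~\ref{th:css} is proved in the appendix.

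\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. The Hamming weight of $x$ is $|x|$, the standard inner product is $\ip{x,y}$, and logarithms are binary. Throughout, $q$ is a power of $2$. Gates have fan-in at most two, and the size of a circuit counts its inputs, gates and outputs.

\subsection{Private Circuits}

\begin{definition}[\cite{ISW}]
A \emph{$t$-private implementation} of a function $f$ on bit strings consists of a randomized encoder $\mathsf{Enc}$, a Boolean circuit $\mathsf{C}$ with access to uniform random bits, and a decoder $\mathsf{Dec}$, such that:
\begin{itemize}
\item $\mathsf{Dec}(\mathsf{C}(\mathsf{Enc}(x)))=f(x)$ with probability $1$; and
\item for every set of at most $t$ wires of $\mathsf{C}$, the joint distribution of their values on input $\mathsf{Enc}(x)$ does not depend on $x$.
\end{itemize}
The \emph{canonical encoder} replaces each input bit, independently, by $t+1$ uniform bits with that sum, called its shares. The \emph{canonical decoder} adds up $t+1$ shares for each output bit.
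\end{definition}

The following lower bounds are standard in nature. The second is a version of Rao's bound~\cite{Rao}.

\begin{proposition}\label{prop:lower}
The encoder of a $t$-private implementation of the identity on $n\geq1$ bits uses at least $t$ random bits. It also uses at least $\log\binom{n}{e}$ random bits, where $e=\lfloor t/2\rfloor\leq n$.
\end{proposition}

\begin{IEEEproof}
Encodings of different inputs have disjoint supports and equal marginals on any $t$ coordinates. A nonzero real function on a binary cube whose marginals on at most $t$ coordinates vanish has at least $2^{t+1}$ nonzero values. This follows by induction, splitting on a coordinate that is not constant on the support. Applying it to the difference of two encodings gives the first bound.

Let $X$ be the union of all the supports, so $|X|\geq 2^n$. If a real polynomial $p$ has degree at most $e$, then the mean of $p^2$ is the same for all encodings. Hence $p$ vanishes on $X$ if it vanishes on one support. Each support is therefore at least as large as the number of standard monomials of $X$ of degree at most $e$. The standard monomials form a down-closed family of $|X|$ sets, so this number is at least $\binom ne$ by the Kruskal--Katona theorem.
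\end{IEEEproof}

We shall describe circuits over $\F_q$. To obtain a Boolean circuit, we fix an $\F_2$-basis of $\F_q$ that contains $1$, and implement each gate separately. Every Boolean wire inside a gate is determined by the operands of that gate. Accordingly, \emph{probing a gate} means reading its operands. Probing a wire is no stronger than probing a gate that produces or reads it.

\subsection{Expanders and Quantum Codes}

\begin{lemma}\label{lem:expander}
There are constants $D,c_1\geq1$ such that for every $L\geq1$ some graph on $[L]$ of degree at most $D$ has the following property. For every $B\subseteq[L]$ there is a set $U\subseteq[L]\setminus B$, empty or connected, with $L-|U|\leq c_1|B|$.
\end{lemma}

\begin{IEEEproof}
Take a bounded-degree expander in which every set $X$ with $|X|\leq L/2$ has at least $\epsilon|X|$ neighbors outside it (see~\cite{HLW}), and delete $B$. A union of components with at most $L/2$ vertices has at most $|B|/\epsilon$ vertices. If some component has more than $L/2$ vertices, let $U$ be that component. Otherwise the components can be collected into three such unions, and we take $U=\emptyset$. Thus $c_1=1+3/\epsilon$ works.
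\end{IEEEproof}

\begin{definition}
A \emph{CSS code} of length $m$ is a pair of linear codes $\cT,\cT'\subseteq\F_2^m$ with $\cT'^\perp\subseteq\cT$. Its \emph{dimension} is $\dim\cT/\cT'^\perp$. Its \emph{distance} is the least weight in $(\cT\setminus\cT'^\perp)\cup(\cT'\setminus\cT^\perp)$. It is \emph{$w$-LDPC} if both codes are defined by parity checks of weight at most $w$.
\end{definition}

A pair of codes $C_1,C_2\subseteq\F_2^\Delta$ is \emph{$\kappa$-product-expanding} if the following holds. Whenever a $\Delta\times\Delta$ matrix $x$ is a sum $x_1+x_2$, where the columns of $x_1$ lie in $C_1$ and the rows of $x_2$ lie in $C_2$, it has such a decomposition in which the nonzero columns of $x_1$ and the nonzero rows of $x_2$ number at most $|x|/(\kappa\Delta)$ in total.

\begin{theorem}[{\cite[Theorem 1]{KP}}; see also \cite{DHLV}]\label{th:KP}
For every $\epsilon>0$ there is $\kappa>0$ such that two independent uniformly random subspaces of $\F_2^\Delta$, of given dimensions at most $(1-\epsilon)\Delta$, are $\kappa$-product-expanding with probability tending to $1$ as $\Delta\to\infty$.
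\end{theorem}

\section{A New Bound for Private Summation}\label{sec:sums}

In this section we compute $M$ sums of $\Theta(t)$ terms each. The terms form an array $(y_{\nu,j})$ over $\F_q$ with $M$ rows and $N=c(t+1)$ columns. The columns are divided into $t+1$ intervals of length $c$, called \emph{bundles}. Each row is declared \emph{open} or \emph{shared}. A \emph{summation network} outputs the total $Y_\nu=\sum_j y_{\nu,j}$ of each open row, and $t+1$ elements with sum $Y_\nu$ for each shared row. Every gate belongs to one row, and the gates of a row read only the terms of that row and some common random elements.

The masks below come from a fixed random linear encoding of zero, an idea used in~\cite{GIS}. The new point is to keep them local.

\begin{lemma}\label{lem:sums}
Let $c_0=2c_1$, and fix an integer $c\geq c_0$. For all $t\geq1$ and $1\leq M\leq q$ there is a summation network of size polynomial in $t$ and $M$, using $O_c(t)$ random elements of $\F_q$, with the following property.

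Suppose $k\leq t$ gates are probed, and let $\cR$ be the set of their rows. Then there is a set $J$ of at most $c_0k$ columns, meeting at most $k$ bundles, such that the distribution of the probed operands depends on the array only through the totals of the open rows in $\cR$ and the terms $y_{\nu,j}$ with $\nu\in\cR$ and $j\in J$.
\end{lemma}

\begin{IEEEproof}
Let $h=\min\{M,t\}$ and $L=\lfloor(t+1)/h\rfloor$. Divide the columns into $L$ \emph{blocks}, each made of between $h$ and $2h$ consecutive bundles. Put the graph of Lemma~\ref{lem:expander} on the blocks, and add a loop at every block. For an edge $e$, let $X_e$ be the set of columns in its end blocks.

Each edge receives a random seed $\mu_e\in\F_q^\ell$, where $\ell$ is chosen below. We also fix constants $\gamma_{e,\nu,j}\in\F_q^\ell$, for $j\in X_e$, satisfying
\begin{equation}\label{eq:zero}
\sum_{j\in X_e}\gamma_{e,\nu,j}=0 .
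\end{equation}
The network computes, one product and one addition at a time,
\[
z_{\nu,j}=y_{\nu,j}+\sum_{e:\,j\in X_e}\ip{\gamma_{e,\nu,j},\mu_e}.
\]
It then adds the $z_{\nu,j}$ from left to right. An open row has one running sum, and a shared row has a separate running sum in each bundle. The outputs are correct by~\eqref{eq:zero}.

We say that the gates computing $z_{\nu,j}$, and the gate adding it to a running sum, lie in column $j$. A column is \emph{touched} if a probed gate lies in it. A block is \emph{light} if fewer than $ch$ probed gates lie in it, and \emph{heavy} otherwise. Every light block has an untouched column.

All operands are linear forms in the terms and the seeds. Given a linear combination $\Lambda$ of probed operands, let $\lambda_{\nu,j}$ be its coefficient of $y_{\nu,j}$. We claim that the constants can be chosen so that the following holds for every edge $e$, every set of at most $t$ probes, and every $\Lambda$:
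\begin{itemize}
\item[$(*)$] If the end blocks of $e$ are light and $\mu_e$ has coefficient zero in $\Lambda$, then $\lambda_{\nu,j}=\lambda_{\nu,j'}$ for all $\nu$ and all untouched $j,j'\in X_e$.
\end{itemize}

This condition involves only the constants of $e$, so we may treat one edge at a time. Choose its constants uniformly subject to~\eqref{eq:zero}. A gate outside $X_e$ can involve $\mu_e$, or the terms in $X_e$, only through a running sum. Such a sum contains each end block either entirely or not at all. Hence the coefficient of $\mu_e$, and the $\lambda_{\nu,j}$ with $j\in X_e$, are determined by the constants and the following \emph{pattern}:
\begin{itemize}
\item the fewer than $2ch$ probed gates in $X_e$, with the coefficients of their operands; and
\item for each of the at most $h$ rows of $\cR$ and each end block, the total coefficient with which the other probes contain that block.
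\end{itemize}
At most $W=O_c(Mh\ell)$ gates lie in $X_e$, so the number of patterns is at most
\[
(1+Wq^2)^{2ch}(1+Mq^2)^{h}.
\]
Write $\ell=bh$. Since $h\leq M\leq q$, this is at most $q^{O_c(h\log 2b)}$, which is less than $q^\ell$ for a large enough constant $b=b(c)$.

Fix a pattern with $\lambda_{\nu,j}\neq\lambda_{\nu,j'}$ for some untouched $j,j'\in X_e$. This is a property of the pattern alone. Condition on all constants except $\gamma_{e,\nu,j}$ and $\gamma_{e,\nu,j'}$. Their sum is then fixed, and the first of them is uniform. They enter $\Lambda$ only through the complete summands $z_{\nu,j}$ and $z_{\nu,j'}$ of running sums. The coefficient of $\mu_e$ is therefore a fixed vector plus $(\lambda_{\nu,j}-\lambda_{\nu,j'})\gamma_{e,\nu,j}$, and it vanishes with probability $q^{-\ell}$. A union bound proves the claim. The seeds contain $O(L\ell)=O_c(t)$ elements in total.

Now consider $k\leq t$ probes, of which $k'$ lie in heavy blocks. There are at most $k'/(ch)$ heavy blocks. Apply Lemma~\ref{lem:expander} to them to obtain $U$. The blocks outside $U$ contain at most $2c_1k'/c\leq k'$ bundles, and at most $c_0k'$ columns. Let $J$ consist of these columns and all the touched columns. At most $k-k'$ touched columns lie in light blocks, so $|J|\leq c_0k$ and $J$ meets at most $k$ bundles. In particular, some bundle is disjoint from $J$.

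Suppose that no seed appears in $\Lambda$. By $(*)$ and the connectivity of $U$, for each $\nu$ the coefficient $\lambda_{\nu,j}$ has a common value $\lambda_\nu$ on all $j\notin J$. If row $\nu$ is shared, a bundle disjoint from $J$ contains no probe, so $\lambda_\nu=0$. Rows outside $\cR$ do not appear at all. Thus
\[
\Lambda=\sum_{\nu\in\cR\text{ open}}\lambda_\nu Y_\nu+\sum_{\nu\in\cR}\sum_{j\in J}(\lambda_{\nu,j}-\lambda_\nu)y_{\nu,j}.
\]
For a fixed array, the probed operands are uniform on a coset of a fixed subspace. That coset is determined by the values of the combinations in which no seed appears, and the lemma follows.
\end{IEEEproof}

\section{Private Circuits from Sparse Codes}\label{sec:main}

This section has two parts. We first construct a pair of codes from which $s$ products can be read off. We then combine these codes with the network of Lemma~\ref{lem:sums}.

\subsection{Codes for Many Products}

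Quantum LDPC codes with linear distance were first constructed in~\cite{PK}, and further families appear in~\cite{LZ,DHLV}. These codes have linear dimension. Golowich and Kaufman~\cite{GK} proved that the dimension can be positive even when counting parity checks gives no information. We need an \emph{upper} bound on the dimension, because each unused dimension will cost a dense parity check.

\begin{theorem}\label{th:css}
There are positive constants $m_0,w,K_0,\delta$ such that for every $m=m_0\cdot256^i$, $i\geq0$, there is a $w$-LDPC CSS code of length $m$, distance at least $\delta m$, and dimension $K$ with $1\leq K\leq K_0$.
\end{theorem}

The proof is given in the appendix. We concatenate these codes with Reed--Solomon codes, used as in packed secret sharing~\cite{FY}.

\begin{lemma}\label{lem:codes}
Let $m$ be as in Theorem~\ref{th:css}, and let $q\geq 2d+s$ and $N\geq 2dm$. There are linear codes $\cC,\cC'\subseteq\F_q^N$ and vectors $\eta_g,\eta'_g,\theta_g\in\F_q^N$, $g\in[s]$, such that:
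\begin{enumerate}
\item Each code is defined by at most $N$ checks of weight at most $w$, and at most $2dK_0$ further checks.
\item For all $r\in\cC$, $r'\in\cC'$ and $g\in[s]$,
\[
\ip{\eta_g,r}\ip{\eta'_g,r'}=\sum_{j\in[N]}\theta_{g,j}r_jr'_j .
\]
\item If $J\subseteq[N]$ and $P\subseteq[s]$ satisfy $|J|\leq\delta dm/2$ and $|P|\leq d/2$, then $r\mapsto(\ip{\eta_g,r})_{g\in P}$ maps the words of $\cC$ that vanish on $J$ onto $\F_q^P$. The same holds for $\cC'$ and the $\eta'_g$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We may assume $N=2dm$, since extra coordinates can be left unconstrained and unused. Let $(\cT,\cT')$ be the code of Theorem~\ref{th:css}. Choose $x_1,\dots,x_K\in\cT$ and $z_1,\dots,z_K\in\cT'$ representing dual bases of $\cT/\cT'^\perp$ and $\cT'/\cT^\perp$. For $y$ and $y'$ in the $\F_q$-spans of $\cT$ and $\cT'$, respectively,
\begin{equation}\label{eq:pairing}
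\ip{y,y'}=\sum_{a=1}^K\ip{y,z_a}\ip{x_a,y'}.
\end{equation}

Fix distinct points $\xi_1,\dots,\xi_{2d},\zeta_1,\dots,\zeta_s\in\F_q$. Let $\cC$ consist of all $r=(r^{(1)},\dots,r^{(2d)})$ such that each $r^{(i)}$ lies in the $\F_q$-span of $\cT$, and
\[
\ip{r^{(i)},z_1}=p_r(\xi_i),\qquad \ip{r^{(i)},z_a}=0\quad(2\leq a\leq K),
\]
for some polynomial $p_r$ of degree less than $d$. Define $\cC'$ and $p'_{r'}$ in the same way from $\cT'$ and the $x_a$. The first claim is immediate.

Choose $\eta_g$ and $\eta'_g$ so that $\ip{\eta_g,r}=p_r(\zeta_g)$ on $\cC$ and $\ip{\eta'_g,r'}=p'_{r'}(\zeta_g)$ on $\cC'$. By~\eqref{eq:pairing}, $\ip{r^{(i)},r'^{(i)}}=(p_rp'_{r'})(\xi_i)$. The product has degree less than $2d$, so interpolation gives the second claim.

For the third claim, at most $d/2$ of the $2d$ segments contain $\delta m$ or more coordinates of $J$. Choose a polynomial $p$ of degree less than $d$ that vanishes at the corresponding $\xi_i$ and takes the required values at $\zeta_g$, $g\in P$. Set $r^{(i)}=0$ on these segments.

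On any other segment, some $x\in x_1+\cT'^\perp$ vanishes on $J$; this is the cleaning lemma of~\cite{BT}. Indeed, otherwise some vector supported on $J$ would be orthogonal to $\cT'^\perp$ but not to $x_1$. It would lie in $\cT'\setminus\cT^\perp$ and have weight less than $\delta m$, which is impossible. Setting $r^{(i)}=p(\xi_i)x$ gives the required word. The argument for $\cC'$ is symmetric.
\end{IEEEproof}

\subsection{A New Construction}

At the cost of a constant factor in $s$, we assume that the given circuit consists of NAND gates. We evaluate it by Beaver's method~\cite{Beaver}. The two codewords are sampled by measuring and correcting a syndrome, as in the preparation of a quantum code state.

\begin{construction}\label{con:main}
Let $d=4\min\{s,t\}$ and $c_2=\max\{c_0,w\}$. Let $m$ be the least length in Theorem~\ref{th:css} with $\delta dm/2\geq c_2t$. Then $dm=O(t)$, so $N=c(t+1)\geq2dm$ for an absolute integer constant $c\geq c_0$. Let $q$ be the least power of $2$ with $q\geq 4dK_0+3s$. Take the codes of Lemma~\ref{lem:codes}. All the rows below, at most $4dK_0+3s$ in number, belong to one network from Lemma~\ref{lem:sums}.
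\begin{enumerate}
\item \emph{Sampling.} Draw a uniform $\rho\in\F_q^N$ and compute its syndrome $\sigma$ with respect to $\cC$. The checks of weight at most $w$ are computed directly, and each further check is an open row. Put $r=\rho-E\sigma$, where $E$ is a fixed linear map sending each possible syndrome to a vector with that syndrome. Obtain $\rho',\sigma',r'$ from $\cC'$ in the same way, independently.

\item \emph{Inputs.} Each wire $a$ of the given circuit is represented by a vector $S(a)\in\F_q^N$ whose entries add up to its value. For an input wire, the $i$th share is placed in the first column of the $i$th bundle, and the other entries are zero.

\item \emph{Gates.} Process the gates in topological order. If gate $g$ has inputs $a$ and $b$, two open rows compute
\[
\hat a_g=\sum_j\bigl(S(a)_j+\eta_{g,j}r_j\bigr),\qquad
\hat b_g=\sum_j\bigl(S(b)_j+\eta'_{g,j}r'_j\bigr).
\]
The output of $g$ is represented by the vector with entries
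\[
\hat a_g\eta'_{g,j}r'_j+\hat b_g\eta_{g,j}r_j+\theta_{g,j}r_jr'_j,
\]
with $1+\hat a_g\hat b_g$ added to the first entry.

\item \emph{Outputs.} For each output wire $a$, pass $S(a)$ through a shared row. From each of the $t+1$ results, output the coordinate of the basis element $1$.
\end{enumerate}
\end{construction}

\begin{theorem}\label{th:main}
Let $t\geq1$, and let $f$ be computed by a Boolean circuit of size $s\geq2$. Then $f$ has $t$-private implementations of size polynomial in $t$ and $s$, with the canonical decoder, of both of the following kinds:
\begin{enumerate}
\item The encoder is canonical, and the circuit uses $O(t\log s)$ random bits.
\item The encoder is linear and depends only on $t$, $s$ and the input length. The encoder and the circuit together use $O(t\log s)$ random bits.
\end{enumerate}
The implied constants are absolute.
\end{theorem}

\begin{IEEEproof}
Construction~\ref{con:main} uses $2N+O(t)=O(t)$ random elements of $\F_q$, and $q=O(s)$. Its size is polynomial.

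Write $u_g=\ip{\eta_g,r}$ and $v_g=\ip{\eta'_g,r'}$. By induction, $\hat a_g=a+u_g$ and $\hat b_g=b+v_g$. By Lemma~\ref{lem:codes}, the entries representing the output of $g$ add up to
\[
1+\hat a_g\hat b_g+\hat a_gv_g+\hat b_gu_g+u_gv_g=1+ab .
\]
Hence the construction is correct.

We turn to privacy. The totals of open rows do not depend on the seeds. Thus all the terms entering the network, and all the operands of gates outside it, are functions of the input shares, $\rho$ and $\rho'$. Conditioned on these, the seeds are still uniform, and Lemma~\ref{lem:sums} applies.

Fix at most $t$ probes. Using $\rho=r+E\sigma$ and its analogue for $\rho'$, we see that each probe is of one of four types.
\begin{itemize}
\item A probe in the computation of a correction such as $E\sigma$ is determined by $\sigma,\sigma'$.
\item A probe in a check of weight at most $w$, or of an entry of $\rho$ or $\rho'$, is determined by $\sigma,\sigma'$ and at most $w$ entries of $r$ or $r'$.
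\item Any other probe outside the network concerns a single column $j$. It is determined by $\sigma,\sigma',r_j,r'_j$, the input shares in the bundle of $j$, and $(\hat a_g,\hat b_g)$ for at most one gate $g$. The same is true of a term $y_{\nu,j}$, and in that case $g$ depends only on $\nu$.
\item The remaining $k$ probes lie in the network. By Lemma~\ref{lem:sums}, their distribution is determined by at most $k$ open totals, and by the terms of at most $k$ rows in at most $c_0k$ columns meeting at most $k$ bundles. Each open total is an entry of $\sigma$ or $\sigma'$, or some $\hat a_g$ or $\hat b_g$.
\end{itemize}
Consequently, there are a set $J$ of at most $c_2t$ columns, a set $P$ of at most $\min\{s,2t\}\leq d/2$ gates, and a set $Q$ of at most $t$ bundles, all depending only on the probes, with the following property. The probed values can be sampled from the input shares in $Q$ together with
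\begin{equation}\label{eq:view}
\bigl(\sigma,\ \sigma',\ r|_J,\ r'|_J,\ (\hat a_g,\hat b_g)_{g\in P}\bigr).
\end{equation}

Fix the input and all its shares. The variables $\sigma,\sigma',r,r'$ are independent, and $r,r'$ are uniform in $\cC,\cC'$. By the third part of Lemma~\ref{lem:codes}, $(u_g,v_g)_{g\in P}$ is uniform and independent of the first four components of~\eqref{eq:view}. The same is then true of $(\hat a_g,\hat b_g)_{g\in P}$. So the distribution of~\eqref{eq:view} depends neither on the input nor on its shares. The shares in $Q$ comprise at most $t$ shares of each input bit, so they are uniform. This proves the first claim.

For the second claim, the encoder outputs a uniform $\rho''\in\F_q^N$ and the values $\hat x_i=x_i+\ip{\eta_i,\rho''}$. The input $x_i$ is represented by the vector $(\eta_{i,j}\rho''_j)_j$, with $\hat x_i$ added to its first entry. In the argument above, the shares in $Q$ are replaced by $\rho''|_J$ and at most $\min\{s,t\}$ of the $\hat x_i$. These are jointly uniform, again by the third part of Lemma~\ref{lem:codes}. The encoder uses $N\log q=O(t\log s)$ random bits.
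\end{IEEEproof}

\begin{corollary}
Let $R(t,s)$ be the least number of random bits, encoder included, that suffices for a $t$-private implementation of every function with a circuit of size at most $s$. For $t,s\geq2$ and fixed $\varepsilon>0$, we have $R(t,s)=\Theta(t\log s)$ when $s$ is bounded and when $s\geq t^{1+\varepsilon}$.
\end{corollary}

\begin{IEEEproof}
Combine Theorem~\ref{th:main} with Proposition~\ref{prop:lower} for $n=\lfloor s/2\rfloor$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the randomness of private circuits can be linear in the number of probes and logarithmic in the circuit size at the same time. The proof rests on a summation network with local seeds and on quantum LDPC codes of bounded dimension.

Three questions remain. We have not determined the order of $R(t,s)$ when $s$ is unbounded and $s\leq t^{1+o(1)}$, where our lower bound is only $\Omega(t\log(2+s/t))$. Our constants are very large, and the network is found by a probabilistic argument, so a small explicit construction would be valuable. Finally, we have treated only stateless circuits, whereas the bound of~\cite{GIS} also covers stateful ones.

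\appendix

This appendix proves Theorem~\ref{th:css}. The codes are the quantum Tanner codes of~\cite{LZ}, and the distance argument follows the local minimality method of~\cite{PK,LZdec,DHLV}. Expanding groups of prime-power order were used for these codes in~\cite{GK}, with order coprime to the characteristic. We take the order to be a power of the characteristic. The group algebra is then a local ring, and this is what bounds the dimension.

\emph{The groups.} Let $\Gamma$ be the kernel of $\SL_3(\Z)\to\SL_3(\Z/2\Z)$. Let $G$ be its image modulo $2^n$, where $n\geq2$, so that $|G|=256^{n-1}$. Fix a finite symmetric generating set $A_0$ of $\Gamma$ containing the identity. We use two classical facts.

First, $\Gamma$ has property (T). Hence the nontrivial eigenvalues of the random walk on $G$ defined by $A_0$ have absolute value at most some $\lambda_0<1$ independent of $n$ (see~\cite{Lub}).

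Second, $\Gamma$ is finitely presented, and the kernel of $\Gamma\to G$ is the normal closure in $\SL_3(\Z)$ of one elementary matrix~\cite{Men}. This kernel is therefore the normal closure in $\Gamma$ of $[\SL_3(\Z):\Gamma]$ elements. So $G$ has a presentation with a bounded number of relators. That number bounds the dimension of the second cohomology (see~\cite{Brown}), and thus
\begin{equation}\label{eq:H2}
\dim H^2(G,\F_2)\leq h_0,
\end{equation}
with $h_0$ independent of $n$.

\emph{The local codes.} Let $\chi_1,\dots,\chi_p$ be a basis of $\Hom(\Gamma,\F_2)$. Let $A$ be the set of all words of length $e$ over $A_0$, where each word acts as its product. Put $\Delta=|A|$ and $k=\lfloor\Delta/(8p+8)\rfloor$. We view each $\chi_i$ as a vector in $\F_2^A$, and write $\star$ for the coordinatewise product.

\begin{lemma}\label{lem:local}
There are $\kappa>0$, an integer $e$ with $\lambda_0^e\leq\kappa/5$, and codes $C_1,C_2\subseteq\F_2^A$ of dimension $k\geq1$, such that:
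\begin{enumerate}
\item Both $(C_1,C_2)$ and $(C_1^\perp,C_2^\perp)$ are $\kappa$-product-expanding.
\item For $C\in\{C_1,C_2\}$, if $y_0,\dots,y_p\in C$ and $y_0+\sum_{i}\chi_i\star y_i=0$, then all the $y_i$ are zero.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose the codes at random and let $e\to\infty$. By Theorem~\ref{th:KP}, the first property holds with probability tending to $1$, with $\kappa$ depending only on $p$.

A nonzero element of $\Hom(\Gamma,\F_2)$ takes both values on $A_0$. For large $e$ it therefore takes each value on at least a quarter of $A$. It follows that if $v_0,\dots,v_p\in\F_2^k$ are not all zero, then $v_0+\sum_i\chi_i(a)v_i\neq0$ for at least $\Delta/4$ words $a$. Encode the $v_i$ by a uniform $k\times\Delta$ matrix. The resulting words satisfy the relation in the second property with probability at most $2^{-\Delta/4}$. There are at most $2^{\Delta/8}$ tuples $(v_i)$. So, with probability tending to $1$, no nonzero tuple satisfies the relation. In that case the matrix has rank $k$, and its row space has the second property. Conditioned on rank $k$, the row space is uniform.
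\end{IEEEproof}

From now on $\Delta$, $k$, $\kappa$, $C_1$ and $C_2$ are fixed, independently of $n$.

\emph{The CSS code.} The coordinates are the triples $(a,g,b)\in A\times G\times A$, so the length is $m=\Delta^2|G|$. For $i,j\in\{0,1\}$, an \emph{$i$-column} is a set of coordinates on which $b$ and $a^ig$ are fixed; it is indexed by $a$. A \emph{$j$-row} is a set on which $a$ and $gb^j$ are fixed; it is indexed by $b$. The \emph{$(i,j)$-view} at $v\in G$ is the set on which $a^igb^j=v$. It is a $\Delta\times\Delta$ array whose columns are $i$-columns and whose rows are $j$-rows.

Let $\cM_i$ be the space of vectors whose $i$-columns all lie in $C_1$. Let $\cN_j$ be the space of vectors whose $j$-rows all lie in $C_2$. Define
\[
\cT=(\cM_0+\cN_1)\cap(\cM_1+\cN_0),\qquad
\cS=(\cM_0\cap\cN_0)+(\cM_1\cap\cN_1),\qquad \cT'=\cS^\perp .
\]
Then $\cS\subseteq\cT$, so $(\cT,\cT')$ is a CSS code. Taking duals,
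\begin{equation}\label{eq:dual}
\cT'=(\cM_0^\perp+\cN_0^\perp)\cap(\cM_1^\perp+\cN_1^\perp),\qquad
\cT^\perp=(\cM_0^\perp\cap\cN_1^\perp)+(\cM_1^\perp\cap\cN_0^\perp).
\end{equation}
Here $\cM_i^\perp$ and $\cN_j^\perp$ are the corresponding spaces for $C_1^\perp$ and $C_2^\perp$. Membership in $\cM_i+\cN_j$, or in $\cM_i^\perp+\cN_j^\perp$, is a separate condition on each $(i,j)$-view. Hence the code is $\Delta^2$-LDPC.

\begin{lemma}\label{lem:distance}
The distance of $(\cT,\cT')$ is at least $\kappa|G|/(20\Delta)$.
\end{lemma}

\begin{IEEEproof}
A \emph{relation} is a tuple $(y_0,y_1,z_0,z_1)$ with $y_i\in\cM_i$, $z_j\in\cN_j$, and sum zero. Its \emph{norm} is the total number of nonzero $i$-columns of the $y_i$ and nonzero $j$-rows of the $z_j$. A \emph{move} adds the same element of $\cM_i\cap\cN_j$ to $y_i$ and to $z_j$. We claim that every relation of norm at most $\kappa|G|/5$ can be reduced to zero by moves.

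Apply moves to make the norm minimal. Let $\phi_{ij}(v)$ count the nonzero columns of $y_i$ and the nonzero rows of $z_j$ in the $(i,j)$-view at $v$. Any two decompositions of $y_i+z_j$ on this view differ by a move. By minimality and product expansion, $y_i+z_j$ has weight at least $\kappa\Delta\phi_{ij}(v)$ on the view.

On the other hand, $y_i+z_j=y_{1-i}+z_{1-j}$. Row $a$ of our view is also a row of the $(1-i,j)$-view at $a^{1-2i}v$. So $y_{1-i}$ has at most $\phi_{1-i,j}(a^{1-2i}v)$ nonzero entries in that row. The same reasoning applies to $z_{1-j}$ and the columns. Since $A$ is symmetric, we obtain
\begin{equation}\label{eq:walk}
\kappa\,\phi_{ij}(v)\leq\frac1\Delta\sum_{a\in A}\phi_{1-i,j}(av)+\frac1\Delta\sum_{b\in A}\phi_{i,1-j}(vb).
\end{equation}

Each $\phi_{ij}$ is supported on at most $\kappa|G|/5$ elements. If $\phi,\psi$ are two such functions and $\mathsf W$ is either of the averaging operators in~\eqref{eq:walk}, then
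\[
\ip{\phi,\mathsf W\psi}\leq\frac{\|\phi\|_1\|\psi\|_1}{|G|}+\lambda_0^e\|\phi\|_2\|\psi\|_2\leq\frac{2\kappa}{5}\|\phi\|_2\|\psi\|_2 .
\]
Multiply~\eqref{eq:walk} by $\phi_{ij}(v)$ and sum over $v$, $i$ and $j$. This gives
\[
\kappa\sum_{i,j}\|\phi_{ij}\|_2^2\leq\frac{4\kappa}{5}\sum_{i,j}\|\phi_{ij}\|_2^2 .
\]
So all the $\phi_{ij}$ vanish, which proves the claim.

Now let $x\in\cT$ have weight at most $\kappa|G|/(20\Delta)$. Write $x=y_0+z_1=y_1+z_0$, using the zero decomposition on every view where $x$ vanishes. This is a relation of norm at most $4\Delta|x|$, so it can be reduced to zero. Each move changes $y_0+z_1$ by an element of $\cS$, and hence $x\in\cS$. By~\eqref{eq:dual}, the same argument with the dual local codes and $x=y_0+z_0$ shows that a word of $\cT'$ of such weight lies in $\cT^\perp$.
\end{IEEEproof}

\begin{lemma}\label{lem:dimension}
We have $k(\Delta-k)\leq\dim\cT/\cS\leq2k(\Delta-k)+k^2h_0$.
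\end{lemma}

\begin{IEEEproof}
Let $I$ be the augmentation ideal of $\F_2[G]$. Since $G$ is a $2$-group, $I$ is nilpotent. The linear functionals on $I/I^2$ are the maps $\sum x_gg\mapsto\sum x_g\psi(g)$ with $\psi\in\Hom(G,\F_2)$. The algebra $\F_2[G]$ acts on $\F_2^G$ by left translations and by right translations, and the two actions commute.

Choose complements $\F_2^A=C_1\oplus F_1=C_2\oplus F_2$, and bases of all four summands. The ambient space $\F_2^A\otimes\F_2^G\otimes\F_2^A$ splits into four parts $V_{CC},V_{CF},V_{FC},V_{FF}$. The first subscript refers to $C_1$ or $F_1$, and the second to $C_2$ or $F_2$.

We have $\cM_0=V_{CC}\oplus V_{CF}$. The space $\cM_1$ is the image of $\cM_0$ under the map that left-translates the $a$th slice by $a^{-1}$. On $\cM_0$ this map is given by a matrix over $\F_2[G]$, with a $k\times k$ part $U_0$ and a $(\Delta-k)\times k$ part $U_1$. Modulo $I$, the matrix $U_0$ is the identity and $U_1$ is zero. So $U_0$ is invertible, and $\cM_1$ is the graph of $\alpha=U_1U_0^{-1}$, a matrix with entries in $I$.

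We claim that the rows of $\alpha$ generate the left module $I^{\oplus k}$. It suffices to prove this for $U_1$. By Nakayama's lemma, it suffices to show that its rows span $(I/I^2)^{\oplus k}$. Let $y^{(1)},\dots,y^{(k)}$ be the basis of $C_1$. The $\F_2$-span of the rows of $U_1$ consists of the vectors
\[
\Bigl(\sum_{a\in A}z_a\,y^{(l)}_a\,a^{-1}\Bigr)_{l\in[k]},\qquad z\in C_1^\perp .
\]
If they fail to span, there are $\psi_1,\dots,\psi_k\in\Hom(G,\F_2)$, not all zero, such that $\sum_l\psi_l\star y^{(l)}$ is orthogonal to $C_1^\perp$. This vector then lies in $C_1$. Expanding the $\psi_l$ in terms of the $\chi_i$ contradicts Lemma~\ref{lem:local}, and the claim follows.

In the same way, $\cN_1$ is the graph of a matrix $\beta$ with entries in $I$. It acts by right translations and on the last tensor factor, so it commutes with $\alpha$. By the claim and its analogue for $\beta$, for every $g\in G$ there are matrices $P_g,P'_g$ over $\F_2[G]$ with
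\begin{equation}\label{eq:nakayama}
P_g\,\alpha=(g-1)\,\mathrm{Id},\qquad P'_g\,\beta=(g-1)\,\mathrm{Id}.
\end{equation}
In particular, the kernel of either map consists exactly of the \emph{constant} vectors, namely those that do not depend on the $G$-coordinate.

The space $\cM_0+\cN_1$ is defined by $x_{FF}=\beta x_{FC}$, and $\cM_1+\cN_0$ is defined by $x_{FF}=\alpha x_{CF}$. The space $\cS$ is spanned by $V_{CC}$ and the vectors $y+\alpha y+\beta y+\alpha\beta y$ with $y\in V_{CC}$. Therefore
\[
\cT/\cS\cong\frac{\{(x,x')\in V_{FC}\oplus V_{CF}:\ \beta x=\alpha x'\}}{\{(\alpha y,\beta y):\ y\in V_{CC}\}} .
\]

For the lower bound, consider the pairs $(x,0)$ with $x$ constant. They lie in the numerator. If $(x,0)=(\alpha y,\beta y)$, then $y$ is constant, and so $x=0$. These pairs thus give a subspace of dimension $k(\Delta-k)$.

For the upper bound, send the class of $(x,x')$ to the class of $x$ in $V_{FC}/\im\alpha$. Every class in the kernel has a representative $(0,x')$ with $x'$ constant. So the kernel has dimension at most $k(\Delta-k)$. Next, apply $P'_g$, acting by right translations, to $\beta x=\alpha x'$. By~\eqref{eq:nakayama}, $(g-1)x=\alpha P'_gx'$. Hence the image lies in the space $(V_{FC}/\im\alpha)^G$ of invariants under right translation.

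Under this action $V_{CC}$ and $V_{FC}$ are free modules, so their cohomology vanishes in positive degrees. The kernel of $\alpha$ on $V_{CC}$ is the trivial module $\F_2^{k^2}$. The long exact sequences in cohomology give
\[
\dim(V_{FC}/\im\alpha)^G\leq\dim V_{FC}^G+\dim H^1(G,\im\alpha)
=k(\Delta-k)+k^2\dim H^2(G,\F_2).
\]
Together with~\eqref{eq:H2}, this proves the upper bound.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:css}]
By Lemmas~\ref{lem:distance} and~\ref{lem:dimension}, we may take $m_0=256\Delta^2$, $w=\Delta^2$, $\delta=\kappa/(20\Delta^3)$ and $K_0=2k(\Delta-k)+k^2h_0$.
\end{IEEEproof}

\end{document}
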